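\documentclass[12pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Polygamy of fractional revival in simple graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every finite pattern of fractional revival between pairs of vertices occurs in a connected simple graph. In particular, simple graphs contain arbitrarily large sets of vertices with fractional revival between every two of them. We determine the least order of a simple graph with such a set of size $s$, up to a factor polynomial in $s$: it is the square of the product of the first $2^{\lceil\log_2 s\rceil}$ primes. We also show that the maximum number of vertices to which one vertex has fractional revival, in a simple graph of order $n$, is $\Theta(\log n/\log\log n)$.
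\end{abstract}

\section{Introduction}

Since the work of Bose \cite{Bose}, spin networks have been studied as channels for quantum states. If the couplings are recorded in the adjacency matrix $A$ of a graph $X$, then a single excitation evolves under
\[
U(t)=e^{-\ii tA}.
\]
There is \emph{fractional revival} from a vertex $a$ to a vertex $b$ at time $\tau$ when
\[
U(\tau)e_a=\alpha e_a+\beta e_b .
\]
If $\beta\neq0$ we call $a$ and $b$ \emph{partners}. The case $\alpha=0$ is perfect state transfer, which is monogamous: a vertex has it with at most one other vertex \cite{Kay}. Chan, Coutinho, Tamon, Vinet and Zhan \cite{CCTVZ} asked if the same holds for fractional revival.

Chan et al.\ \cite[Section~11]{FFR} showed that it does not. Using the Chinese remainder theorem, they built \emph{weighted} graphs on $2^m$ vertices in which every two vertices are partners, and they asked about simple graphs. Simple graphs in which a vertex has two partners were then obtained from Cartesian products by Chan, Johnson, Liu, Schmidt, Yin and Zhan \cite{LaFR} and by Godsil and Zhang \cite{GZ}. We know of no earlier simple graph with three mutual partners. Arbitrarily large sets are known for two related properties, namely strong cospectrality (see Sin \cite{Sin}) and pretty good state transfer (Chan and Sin \cite{ChanSin}).

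In this paper, we remove the weights from the polygamy theorem of \cite{FFR} and find how many vertices this costs. We prove that every finite graph is, up to isolated vertices, the graph of partners of a connected simple graph (Theorem~\ref{Thm:Universal}). Our main result, Theorem~\ref{Thm:Main}, says that the least order $\nu(K_s)$ of a simple graph with $s$ mutual partners satisfies
\[
q^{-2}P_{q-2}^2<\nu(K_s)\le 111\,q^3P_q^2,\qquad q=2^{\lceil\log_2 s\rceil},
\]
for all large $s$, where $P_j$ is the product of the first $j$ primes. Both sides are $q^{(2+o(1))q}$, and their ratio is polynomial in $q$. This gives the exact maximum number of mutual partners in a simple graph on at most $n$ vertices, for all $n$ outside a set of logarithmic density zero.

For a general connected pattern $F$ we determine the logarithm of the least order up to a factor of two. In particular, the maximum number of partners of a single vertex lies between $\frac12-o(1)$ and $1+o(1)$ times $\log n/\log\log n$. We do not determine this constant.

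We also complete the weighted theorem: there is a weighted graph on $n\ge2$ vertices in which every two vertices are partners if and only if there is a Hadamard matrix of order $n$. Finally, we describe the closure of the set of unitary matrices that occur in fractional revival on a subset of a connected simple graph.

\section{Preliminaries}

A weighted graph $X$ is given by a real symmetric matrix $A$, and it is \textsl{simple} if $A$ is a $01$-matrix with zero diagonal. We write $A=\sum_\theta\theta E_\theta$ for the spectral decomposition. Following \cite{FFR}, $X$ has \textsl{$K$-fractional revival} at time $\tau$, with \textsl{block} $H$, if $U(\tau)$ is block diagonal with one block $H$ indexed by $K\subseteq V(X)$.

As $U(\tau)$ is symmetric and unitary, distinct vertices $a$ and $b$ are partners at time $\tau$ exactly when $X$ has $\{a,b\}$-fractional revival at $\tau$ with a non-diagonal block \cite[Section~2]{FFR}. So being partners is a symmetric relation. It includes perfect state transfer, but our constructions give $\alpha\beta\ne0$ for each prescribed pair, and the results are the same if one insists on this.

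\begin{definition}
The \textsl{revival graph} $\cR(X)$ is the simple graph on $V(X)$ in which two vertices are adjacent if they are partners at some time $\tau>0$. For a simple graph $F$, let $\nu(F)$ be the least order of a simple graph $X$ such that $\cR(X)$ has a subgraph isomorphic to $F$.
\end{definition}

\begin{definition}
A \textsl{binary labelling} of a connected graph $F$ is an injection $a\mapsto x_a$ from $V(F)$ to a vector space over $\F_2$. Let $\hat p(F)$ be the least size of $\{x_a+x_b: ab\in E(F)\}$ over all binary labellings.
\end{definition}

Bradshaw, Norin and West \cite{BNW} showed that $\hat p(F)$ is the strong parity edge-chromatic number of Bunde, Milans, West and Wu \cite{BMWW}. We need only the definition above. It gives $\hat p(K_{1,k})=k$, and a Gray code gives $\hat p(F)=\lceil\log_2s\rceil$ when $F$ is the path on $s$ vertices.

Throughout, $P_j$ is the product of the first $j$ primes. By the prime number theorem,
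\begin{equation}\label{Eqn:PNT}
\log P_j=(1+o(1))\,j\log j .
\end{equation}

The next lemma is contained in \cite[Sections~9 and~10]{FFR}. We include its short proof.

\begin{lemma}\label{Lem:Pair}
Let $a$ and $b$ be partners at time $\tau$. There exist $\rho>0$ and distinct complex numbers $\lambda_+,\lambda_-$ such that each eigenvalue $\theta$ satisfies one of the following.
\begin{enumerate}[i.]
\item $E_\theta e_a=E_\theta e_b=0$.
\item $e^{-\ii\tau\theta}=\lambda_+$ and $E_\theta e_b=\rho E_\theta e_a$.
\item $e^{-\ii\tau\theta}=\lambda_-$ and $E_\theta e_b=-\rho^{-1}E_\theta e_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
The block $H$ is symmetric and unitary, so its real and imaginary parts are commuting symmetric matrices. As $H$ is not diagonal, it has eigenvectors $(1,\rho)^T$ and $(\rho,-1)^T$, for some $\rho>0$, with distinct eigenvalues $\lambda_+$ and $\lambda_-$. If $Av=\theta v$, then $(v_a,v_b)^T$ is zero or is an eigenvector of $H$ with eigenvalue $e^{-\ii\tau\theta}$. Apply this to the columns of $E_\theta$.
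\end{proof}

\section{Constructions}

In this section, we construct a simple graph whose walk agrees, on a set $K$ and at all multiples of a time $2\pi/M$, with the walk on a given integer-weighted graph.

\subsection{Graphs with two layers}

\begin{lemma}\label{Lem:Degrees}
Let $t\ge1$ and $\Sigma\ge2t^2$ be integers, and consider sequences of integers in $[1,t]$ with sum $\Sigma$. Any two such sequences are the degree sequences of the two sides of a simple bipartite graph. If $\Sigma$ is even, any such sequence is the degree sequence of a simple graph.
\end{lemma}
\begin{proof}
Any $k$ terms sum to at most $kt$, and $\min(y,k)\ge ky/t$ when $1\le y,k\le t$.

By the Gale--Ryser theorem, for the first claim it suffices that the second sequence satisfies $\sum_j\min(y_j,k)\ge\min(kt,\Sigma)$ for all $k$. The left side equals $\Sigma$ if $k>t$, and is at least $k\Sigma/t\ge kt$ otherwise.

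By the Erd\H{o}s--Gallai theorem, for the second claim it suffices that
$k(k-1)+\sum_{j>k}\min(y_j,k)\ge kt$ when the terms are in decreasing order. This is clear if $k>t$. Otherwise the sum is at least $k(\Sigma-t^2)/t\ge kt$.
\end{proof}

\begin{lemma}\label{Lem:Layers}
Let $S$ and $T$ be commuting symmetric matrices with positive integer entries, indexed by a set $K$ of size $q\ge2$. Assume that the entries of $T$ are even and lie in $[t_0,t_1]$, where $t_0,t_1$ are integers. Put
\[
n_a=S_{aa}-\sum_{b\ne a}S_{ab},\qquad \sigma=\max_a\sum_{b\ne a}S_{ab},
\]
and suppose that
\begin{equation}\label{Eqn:Room}
n_a\ge2t_1^2\quad\text{and}\quad t_0\ge q+\frac{2t_1\sigma}{n_a},\qquad\text{for all $a\in K$.}
\end{equation}
Then there is a connected simple graph on at most $q+\tr S$ vertices with adjacency matrix
\[
A=\begin{bmatrix}0&N\\N^T&B\end{bmatrix},\qquad NN^T=S,\qquad BN^T=N^TT,
\]
where the first block is indexed by $K$ and $N$ has rank $q$.
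\end{lemma}
\begin{proof}
For each $a\in K$, take a set $V_a$ of $n_a$ new vertices joined to $a$. For each pair $\{a,b\}\subseteq K$, take a set $V_{ab}$ of $S_{ab}$ new vertices joined to $a$ and $b$. This defines $N$, and all the claims hold except $BN^T=N^TT$. That equation says that, for $v\notin K$ and $c\in K$, the number of neighbours of $v$ that are adjacent to $c$ is the sum of $T_{ac}$ over the neighbours $a$ of $v$ in $K$.

For each pair $\{a,b\}$ and each $c\in K$, join every vertex of $V_{ab}$ to $T_{ac}+T_{bc}\le n_c$ vertices of $V_c$, running through $V_c$ cyclically. We add no further edges at $V_{ab}$, so the condition holds for its vertices. Each vertex of $V_c$ receives at most $1+2t_1S_{ab}/n_c$ neighbours in $V_{ab}$.

A vertex $v\in V_c$ still needs
\[
r(v,a)=T_{ca}-\sum_{b\neq a}\big|\{w\in V_{ab}:w\sim v\}\big|
\]
neighbours in $V_a$, for each $a\in K$. By (\ref{Eqn:Room}) we have $1\le r(v,a)\le t_1$. Moreover,
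\[
\sum_{v\in V_c}r(v,a)=n_cT_{ac}-\sum_{b\ne a}S_{ab}(T_{ac}+T_{bc})=(n_a+n_c)T_{ac}-(ST)_{ac}.
\]
This sum is even and at least $n_c\ge2t_1^2$. It is symmetric in $a$ and $c$, because $ST=TS$. Lemma~\ref{Lem:Degrees} now supplies the required bipartite graph between $V_a$ and $V_c$ for $a\ne c$, and the required graph on each $V_c$.
\end{proof}

For $q=2$, the edges at $K$ form the pair of fused stars studied in \cite{GZ}. The edges in $B$ let us prescribe the walk on $K$.

\subsection{Removing weights}

\begin{proposition}\label{Prop:Unweight}
Let $W$ be a symmetric integer matrix, indexed by a set $K$ of size $q\ge2$, that has an eigenvector with positive integer entries. Let $M$ be a positive integer. There is a connected simple graph $X$, containing $K$ as an independent set, with the following properties.
\begin{enumerate}[i.]
\item If $a\in K$ and $U(t)e_a$ is supported on $K$, then it is a scalar multiple of $e^{-\ii tW}e_a$.
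\item For each $t\in\frac{2\pi}{M}\Z$, the graph $X$ has $K$-fractional revival with block $e^{-\ii tW}$.
\end{enumerate}
If $W$ has constant row sums and entries in $[0,M]$, and $M\ge q$, then $X$ can be chosen with at most $441q^3M^2$ vertices.
\end{proposition}
\begin{proof}
Let $Wv=wv$, where $v$ has positive integer entries. Then $w$ is a rational algebraic integer, so $w\in\Z$. For a positive integer $\lambda$, define the commuting matrices
\[
\Theta_+=W+2Mvv^T+\lambda MI,\qquad \Theta_-=W-\lambda MI,
\]
and put
\begin{align*}
T&=\Theta_++\Theta_-=2W+2Mvv^T,\\
S&=-\Theta_+\Theta_-=\lambda^2M^2I+2M(\lambda M-w)vv^T-W^2 .
\end{align*}
Scale $v$ so that all entries of $T$ exceed $q$. As $\lambda\to\infty$, the entries of $S$ become positive, $\sigma=O(\lambda)$ and $n_a=\lambda^2M^2+O(\lambda)$. So Lemma~\ref{Lem:Layers} applies for large $\lambda$.

Under the extra hypotheses, let $v$ be the all-ones vector and let $\lambda=20q$. We may take $t_0=2M$ and $t_1=4M$. The entries of $S-\lambda^2M^2I$ lie in $[37qM^2,40qM^2]$, so $\sigma\le40q^2M^2$ and $n_a\ge360q^2M^2$. Hence $q+2t_1\sigma/n_a\le M+8M/9$, and (\ref{Eqn:Room}) holds. Also $q+\tr S\le441q^3M^2$.

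Let $X$ be the graph given by the lemma. Then
\[
Z_\pm=\begin{bmatrix}-\Theta_\mp\\N^T\end{bmatrix}
\quad\text{satisfies}\quad
AZ_\pm=\begin{bmatrix}S\\N^T(T-\Theta_\mp)\end{bmatrix}=Z_\pm\Theta_\pm .
\]
The matrix $\Gamma=\Theta_+-\Theta_-=2M(vv^T+\lambda I)$ is invertible, and
$(Z_+-Z_-)\Gamma^{-1}=\left[\begin{smallmatrix}I\\0\end{smallmatrix}\right]$. Therefore
\[
U(t)\begin{bmatrix}I\\0\end{bmatrix}=\big(Z_+e^{-\ii t\Theta_+}-Z_-e^{-\ii t\Theta_-}\big)\Gamma^{-1}.
\]
As $N^T$ is injective, $U(t)e_a$ is supported on $K$ if and only if $e^{-\ii t\Theta_+}$ and $e^{-\ii t\Theta_-}$ agree on $\Gamma^{-1}e_a$. In that case
\[
U(t)e_a=e^{-\ii t\Theta_-}e_a=e^{\ii t\lambda M}e^{-\ii tW}e_a,
\]
which proves (i). The eigenvalues of $\Gamma$ are multiples of $M$. So for $t\in\frac{2\pi}M\Z$ we have $e^{-\ii t\Theta_+}=e^{-\ii t\Theta_-}$ and $e^{\ii t\lambda M}=1$, which proves (ii).
\end{proof}

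\subsection{Cubelike patterns}

We apply Proposition~\ref{Prop:Unweight} to a variant of the weighted cubelike graphs of \cite[Section~11]{FFR}. The idea of giving each direction its own prime comes from there.

Let $G$ be a finite vector space over $\F_2$, and let $R_d$ be the permutation matrix of translation by $d\in G$. Given $D\subseteq G\setminus\{0\}$ and distinct odd primes $p_d$, for $d\in D$, put
\begin{equation}\label{Eqn:W}
M=\prod_{d\in D}p_d,\qquad W=\sum_{d\in D}\frac M{p_d}R_d .
\end{equation}
This matrix has constant row sums and entries in $[0,M]$, and
\begin{equation}\label{Eqn:Product}
e^{-\ii tW}=\prod_{d\in D}\Big(\cos\big(\tfrac{tM}{p_d}\big)I-\ii\sin\big(\tfrac{tM}{p_d}\big)R_d\Big).
\end{equation}
At $t=2\pi/p_d$, every factor other than the one indexed by $d$ is the identity. In that factor neither coefficient vanishes, because $p_d$ is odd and does not divide $M/p_d$. So, in the simple graph given by Proposition~\ref{Prop:Unweight} with $K=G$, the vertices $x$ and $x+d$ are partners for all $x\in G$ and $d\in D$.

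\begin{example}
Let $G=\F_2^2$ and $W=35R_{10}+21R_{01}+15R_{11}$, with $M=105$. We obtain a simple graph with four mutual partners. The revivals occur at the times $2\pi/3$, $2\pi/5$ and $2\pi/7$.
\end{example}

\begin{proposition}\label{Prop:Upper}
If $F$ is connected and $c=\hat p(F)\ge1$, then $\nu(F)\le111\cdot8^cP_{c+1}^2$. If $s\ge2$ and $q=2^{\lceil\log_2s\rceil}$, then $\nu(K_s)\le111q^3P_q^2$.
\end{proposition}
\begin{proof}
Take a binary labelling of $F$ whose set $D$ of edge sums has size $c$, and let $G=\spn D$. As $F$ is connected, we may translate the labels into $G$. With the first $c$ odd primes we have $M=P_{c+1}/2\ge2^c\ge|G|$, and Proposition~\ref{Prop:Unweight} gives the first bound. For the second, take $|G|=q$, $D=G\setminus\{0\}$ and $M=P_q/2$.
\end{proof}

\subsection{Exact patterns}

We can also exclude all unwanted pairs. The last step below uses a quotient argument as in \cite{Bachman}, and the fact that three mutual twins obstruct fractional revival (compare \cite{Monterde}).

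\begin{theorem}\label{Thm:Universal}
For every finite simple graph $F$, there is a connected simple graph whose revival graph is the disjoint union of $F$ and a set of isolated vertices.
\end{theorem}
\begin{proof}
Let $G$ be the vector space over $\F_2$ with basis $V(F)\cup\{z\}$, where $z$ is a new symbol. Let $D=\{a+b:ab\in E(F)\}\cup\{z\}$. Define $W$ by (\ref{Eqn:W}), and let $X$ be given by Proposition~\ref{Prop:Unweight}. The ends of each edge of $F$ are partners in $X$.

Conversely, suppose that $a,b\in V(F)$ are partners in $X$ at time $t$. Since $W$ commutes with translations, Proposition~\ref{Prop:Unweight}(i) gives
\[
e^{-\ii tW}=\alpha I+\beta R_{a+b},\qquad\beta\ne0.
\]
The factor of (\ref{Eqn:Product}) indexed by $z$ is the only one involving this basis vector, and the other factors are invertible. So $\sin(tM/p_z)=0$, and $t=\pi j/M$ for an integer $j$. As $e^{-\ii tW}$ is not scalar, some $p_d$ does not divide $j$. By (\ref{Eqn:Product}), the $(M/p_d)$-th power of $e^{-\ii tW}$ is $\alpha'I+\beta'R_d$ with $\beta'\ne0$. It also lies in $\spn\{I,R_{a+b}\}$. Hence $a+b=d\in D$, and $ab$ is an edge of $F$.

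It remains to isolate the other vertices. Form $X'$ by replacing each $v\in V(X)\setminus V(F)$ by nine vertices $(v,i,j)$, with $1\le i,j\le3$. Join $a\in V(F)$ to $(v,i,j)$ if $a\sim v$ in $X$, and join $(v,i,j)$ to $(v',i',j')$ if $v\sim v'$ and $i=i'$. Paths lift, so $X'$ is connected. Define an isometry $Q$ by
\[
Qe_a=e_a,\qquad Qe_v=\frac13\sum_{i,j}e_{(v,i,j)}.
\]
Since $V(F)$ is independent in $X$, we have $A_{X'}Q=3QA_X$, and so $U_{X'}(t)Q=QU_X(3t)$. Thus $\cR(X')$ also induces $F$ on $V(F)$.

Finally, let $y$ be a vertex of $X'$ other than $(v,i,j)$. Choose $j'\ne j$ with $(v,i,j')\ne y$. The eigenvector $e_{(v,i,j)}-e_{(v,i,j')}$ vanishes at $y$ but not at $(v,i,j)$. By Lemma~\ref{Lem:Pair}, these two vertices are not partners.
\end{proof}

\section{Sign patterns and congruences}\label{Section:Signs}

In this section, we show that the binary labels and the primes of the construction are forced. We do not assume that partners are cospectral.

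Let $X$ be a weighted graph, and let $F$ be a connected subgraph of $\cR(X)$ with vertex set $K$ of size $s$. Fix $o\in K$ and put
\[
\Phi=\{\theta:E_\theta e_o\ne0\},\qquad\mu(\theta)=(E_\theta)_{o,o}.
\]
Then $\mu$ is a probability measure with support $\Phi$. Applying Lemma~\ref{Lem:Pair} along paths of $F$ gives nowhere-zero functions $f_a:\Phi\to\R$ such that $E_\theta e_a=f_a(\theta)E_\theta e_o$, while $E_\theta e_a=0$ for $\theta\notin\Phi$. Hence
\begin{equation}\label{Eqn:Orth}
\sum_{\theta\in\Phi}\mu(\theta)f_a(\theta)f_b(\theta)=\delta_{a,b},\qquad\text{for $a,b\in K$,}
\end{equation}
and in particular $|\Phi|\ge s$. The unit vector $u_\theta=E_\theta e_o/\sqrt{\mu(\theta)}$ has $a$-entry $\sqrt{\mu(\theta)}f_a(\theta)$, so
\begin{equation}\label{Eqn:Bessel}
\sum_{a\in K}(E_\theta)_{a,a}=\sum_{a\in K}\mu(\theta)f_a(\theta)^2\le1 .
\end{equation}

Fix $\theta_*\in\Phi$. Define $x_a\in\F_2^\Phi$ by setting $x_a(\theta)=0$ if and only if $f_a(\theta)$ and $f_a(\theta_*)$ have the same sign. If $a\ne b$, then $f_af_b$ changes sign by (\ref{Eqn:Orth}). So $a\mapsto x_a$ is a binary labelling of $F$, with $x_o=0$. Put
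\[
D=\{x_a+x_b:ab\in E(F)\},\qquad G=\spn D=\spn\{x_a:a\in K\}.
\]
Then $|D|\ge\hat p(F)$. If $d=x_a+x_b$, where $a$ and $b$ are partners at time $\tau$, then Lemma~\ref{Lem:Pair} gives
\begin{equation}\label{Eqn:Classes}
d(\theta)=d(\theta')\iff\tau(\theta-\theta')\in2\pi\Z,\qquad\text{for $\theta,\theta'\in\Phi$.}
\end{equation}

\begin{lemma}\label{Lem:Triangle}
If $F$ is complete and $s\ge3$, then each $f_a$ takes values in $\{1,-1\}$.
\end{lemma}
\begin{proof}
We have $f_o=1$. Let $o,a,b$ be distinct. By Lemma~\ref{Lem:Pair}, $f_a$ has values in $\{\rho,-1/\rho\}$ and $f_b$ has values in $\{\eta,-1/\eta\}$, for some $\rho,\eta>0$. By (\ref{Eqn:Orth}), they have mean zero and are uncorrelated with respect to $\mu$. Uncorrelated two-valued random variables are independent, so all four pairs of values occur. Thus $f_b/f_a$ takes the values
\[
\eta/\rho,\qquad\rho/\eta,\qquad-\rho\eta,\qquad-1/(\rho\eta).
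\]
As $a$ and $b$ are partners, it has only one positive value and one negative value. Hence $\rho=\eta=1$.
\end{proof}

For the rest of this section, $X$ has integer weights and $s\ge5$. In congruences, we regard $d(\theta)$ as the integer $0$ or $1$. The Galois argument in the next proof is the one Godsil \cite{GodsilWhen} used for perfect state transfer.

\begin{lemma}\label{Lem:Primes}
There exist $\delta\ge1$ and $m:\Phi\to\Z$ with $\theta=\theta_*+\delta m(\theta)$ for all $\theta\in\Phi$. Moreover, there are distinct primes $p_d$ and integers $\beta_d$ not divisible by $p_d$, for $d\in D$, such that
\[
m(\theta)\equiv\beta_d\,d(\theta)\pmod{p_d},\qquad\text{for all $\theta\in\Phi$.}
\]
\end{lemma}
\begin{proof}
Two adjacent edges of $F$ give distinct $d,d'\in D$, with revival times $\tau,\tau'$. As $|\Phi|\ge5$, two distinct eigenvalues agree under both $d$ and $d'$, so $\tau/\tau'\in\Q$ by (\ref{Eqn:Classes}). Consequently $\theta-\theta'\in\frac{2\pi}\tau\Q$ whenever $\theta$ and $\theta'$ agree under at least one of $d$ and $d'$.

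It follows that $\theta-\theta_*\in\frac{2\pi}\tau\Q$ for all $\theta\in\Phi$. This is immediate unless $d(\theta)=d'(\theta)=1$. In that case, any $\theta'$ with $d(\theta')\ne d'(\theta')$ agrees with $\theta$ under one of the two functions and with $\theta_*$ under the other.

So the differences of elements of $\Phi$ generate a cyclic group $\delta\Z$, where $\delta>0$ is an algebraic integer. The Galois group of the characteristic polynomial of $A$ permutes the idempotents $E_\theta$ as it permutes the eigenvalues. It therefore preserves $\Phi$ and sends $\delta$ to $\pm\delta$. Hence $\delta^2\in\Z$ and $\delta\ge1$. The integers $m(\theta)=(\theta-\theta_*)/\delta$ have greatest common divisor $1$.

Now let $d\in D$ be arbitrary, with revival time $\tau$. Since $d$ is not injective on $\Phi$, (\ref{Eqn:Classes}) shows that $\tau\delta/2\pi$ is rational. Let $g$ be its denominator. Then $d(\theta)=d(\theta')$ if and only if $m(\theta)\equiv m(\theta')\pmod g$. So $g>1$, and $m(\theta)\equiv\beta_dd(\theta)\pmod g$ for some integer $\beta_d$. This integer is coprime to $g$, because the $m(\theta)$ have no common factor. Let $p_d$ be any prime divisor of $g$. Since $d(\theta)=0$ if and only if $p_d$ divides $m(\theta)$, the prime $p_d$ determines $d$.
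\end{proof}

\begin{lemma}\label{Lem:Fourier}
Let $\theta_v\in\Phi$, for $v\in\F_2^r$. Suppose that, for each $d\in D$, the map $v\mapsto d(\theta_v)$ is affine over $\F_2$, with linear part $\ell_d$. Let $\ell=\ell_h\neq0$, where $h\in D$ and $p_h$ is odd. Then
\[
\Big|\sum_v(-1)^{\ell(v)}\theta_v\Big|\ge\prod_{d\in D:\ \ell_d\ne\ell}p_d .
\]
\end{lemma}
\begin{proof}
As $\ell\ne0$, the sum equals $\delta y$, where $y=\sum_v(-1)^{\ell(v)}m(\theta_v)$. As an integer, $d(\theta_v)=\frac12(1\pm(-1)^{\ell_d(v)})$, with a sign independent of $v$. So $\sum_v(-1)^{\ell(v)}d(\theta_v)$ is $0$ if $\ell_d\ne\ell$, and is $\pm2^{r-1}$ if $\ell_d=\ell$. By Lemma~\ref{Lem:Primes}, $y$ is divisible by every $p_d$ with $\ell_d\ne\ell$. It is not divisible by $p_h$, so it is not zero.
\end{proof}

\section{Lower bounds}

We keep the notation of Section~\ref{Section:Signs}, and assume that $X$ is a simple graph on $n$ vertices and that $s\ge5$. Put
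\[
M=\prod_{d\in D}p_d\ge P_{|D|},\qquad\Phi_0=\{\theta\in\Phi:\theta^2\le2n\}.
\]
The values of $m$ on $\Phi_0$ are distinct integers in an interval of length $\sqrt{8n}$.

\begin{lemma}\label{Lem:Small}
We have $|\Phi_0|\ge s/2$.
\end{lemma}
\begin{proof}
For $a\in K$, the sum $\sum_\theta\theta^2(E_\theta)_{a,a}$ is the degree of $a$, which is less than $n$. So $\sum_{\theta\in\Phi_0}(E_\theta)_{a,a}\ge1/2$. Sum over $a\in K$ and use (\ref{Eqn:Bessel}).
\end{proof}

The first part of the next result is an instance of Gallagher's larger sieve \cite{Gallagher}.

\begin{proposition}\label{Prop:Sieve}
Let $k=\lceil\log_2s\rceil$. Then
\begin{enumerate}[i.]
\item $8n\ge M^{1-2/(s-2)}$, and
\item $8n\ge P_{k-2}^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $t=|\Phi_0|\ge s/2$. Each $d\in D$ is constant on at least $t(t-2)/4$ of the two-element subsets $\{\theta,\theta'\}$ of $\Phi_0$, and for each of these $p_d$ divides $m(\theta)-m(\theta')$. Multiplying $|m(\theta)-m(\theta')|$ over all two-element subsets gives
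\[
M^{t(t-2)/4}\le(8n)^{t(t-1)/4},
\]
and (i) follows.

For (ii), we have $|D|\ge\dim G\ge k$ and $t>2^{k-2}$. Choose $k-2$ elements of $D$. Two distinct elements $\theta,\theta'$ of $\Phi_0$ agree under all of them, so $m(\theta)-m(\theta')$ is divisible by $k-2$ distinct primes.
\end{proof}

For complete graphs, the sieve gives only about the square root of the truth. To do better we use two facts from additive combinatorics. The first consists of two cases of Even-Zohar's sharp form of the Freiman--Ruzsa theorem.

\begin{theorem}[{\cite[Theorem~2]{EZ}}]\label{Thm:EZ}
There is an absolute constant $C$ such that the following hold whenever $B$ contains $0$ and spans a finite vector space $G$ over $\F_2$.
\begin{enumerate}[i.]
\item If $|B+B|<\frac{21}8|B|$, then $|G|\le\frac{16}{11}|B+B|$.
\item If $|B+B|\le6|B|$, then $|G|\le C|B|$.
\end{enumerate}
\end{theorem}

The second is the binary form of Szemer\'edi's cube lemma.

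\begin{lemma}\label{Lem:Cube}
Fix $\eta>0$ and $r\ge1$. In a sufficiently large finite vector space over $\F_2$, every set of density at least $\eta$ contains an affine subspace of dimension $r$.
\end{lemma}
\begin{proof}
Let $Y$ be a union of cosets of a subspace $V$, with density $\gamma$ and with $|Y|\ge2|V|$. We have $\sum_v|Y\cap(Y+v)|=|Y|^2$, and the terms with $v\in V$ contribute at most half of this. So, for some $v\notin V$, the set $Y\cap(Y+v)$ has density at least $\gamma^2/2$. It is a union of cosets of $V+\spn\{v\}$. Start with $V=\{0\}$ and repeat $r$ times.
\end{proof}

\begin{proposition}\label{Prop:Clique}
Let $F=K_s$ and $q=2^{\lceil\log_2s\rceil}$. If $s$ is sufficiently large, then $n>q^{-2}P_{q-2}^2$.
\end{proposition}
\begin{proof}
Let $B=\{x_a:a\in K\}$, so that $B+B=D\cup\{0\}$. Each $\theta\in\Phi$ defines a linear functional $\xi_\theta:d\mapsto d(\theta)$ in the dual space $G^*$. Since $|G|\ge s>q/2$, either $|G|=q$ or $|G|\ge2q$.

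Suppose first that $|G|=q$. As $|B|>|G|/2$, we have $B+B=G$. By Lemma~\ref{Lem:Triangle} and (\ref{Eqn:Orth}),
\[
\sum_{\theta\in\Phi}\mu(\theta)(-1)^{d(\theta)}=0,\qquad\text{for all $d\in G\setminus\{0\}$.}
\]
By Fourier inversion, the set $\{\theta:\xi_\theta=\xi\}$ has measure $1/q$ for every $\xi\in G^*$. Let $\theta_\xi$ be an element of this set with least absolute value. Then
\[
\sum_{\xi}\theta_\xi^2\le q\sum_\theta\mu(\theta)\theta^2<qn .
\]
Lemma~\ref{Lem:Fourier} applies to the $\theta_\xi$, with the $q-1$ distinct non-zero linear parts $\ell_d(\xi)=\xi(d)$. Choose $h\in D$ with $p_h$ odd. By that lemma and the Cauchy--Schwarz inequality,
\[
P_{q-2}\le\Big|\sum_\xi(-1)^{\xi(h)}\theta_\xi\Big|<q\sqrt n,
\]
as required.

Now suppose that $|G|\ge2q$. We prove that
\begin{equation}\label{Eqn:Gap}
\log n\ge\big(\tfrac{25}{12}-o(1)\big)q\log q,
\end{equation}
which is enough by (\ref{Eqn:PNT}). By Theorem~\ref{Thm:EZ}(i), either $|B+B|\ge21s/8>21q/16$ or $|B+B|\ge11q/8$. So $|D|\ge5q/4$ for large $s$. If $|D|\ge3q$, then (\ref{Eqn:Gap}) follows from Proposition~\ref{Prop:Sieve}(i). We may therefore assume that $|B+B|\le3q<6s$, and then $|G|\le Cs$ by Theorem~\ref{Thm:EZ}(ii).

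If $\xi_\theta=\xi_{\theta'}$ for distinct $\theta,\theta'\in\Phi_0$, then $M$ divides $m(\theta)-m(\theta')$, so $8n\ge M^2$ and (\ref{Eqn:Gap}) holds. Otherwise $\{\xi_\theta:\theta\in\Phi_0\}$ has density at least $1/(2C)$ in $G^*$, by Lemma~\ref{Lem:Small}. By Lemma~\ref{Lem:Cube}, there are $\theta_v\in\Phi_0$, for $v\in\F_2^7$, such that $v\mapsto\xi_{\theta_v}$ is affine and injective.

These eigenvalues satisfy the hypothesis of Lemma~\ref{Lem:Fourier}. As $D$ spans $G$, the linear parts $\ell_d$ span the dual of $\F_2^7$, so they take at least seven distinct non-zero values. At most one $p_d$ is even, so at least six of these values arise only from odd primes. For one of the six, say $\ell$, we have $\prod_{\ell_d=\ell}p_d\le M^{1/6}$. Lemma~\ref{Lem:Fourier} gives
\[
M^{5/6}\le2^7\sqrt{2n}.
\]
Since $\log M\ge(\frac54-o(1))q\log q$ and $\frac53\cdot\frac54=\frac{25}{12}$, this proves (\ref{Eqn:Gap}).
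\end{proof}

\section{Polygamy}

We can now state the main theorem.

\begin{theorem}\label{Thm:Main}
\leavevmode
\begin{enumerate}[i.]
\item For all sufficiently large $s$, with $q=2^{\lceil\log_2s\rceil}$,
\[
q^{-2}P_{q-2}^2<\nu(K_s)\le111\,q^3P_q^2 .
\]
\item If $F$ is connected and $c=\hat p(F)\to\infty$, then
\[
(1-o(1))\,c\log c\le\log\nu(F)\le(2+o(1))\,c\log c .
\]
\item If moreover $c=(1+o(1))\log_2|V(F)|$, as for paths and hypercubes, then $\log\nu(F)=(2+o(1))\,c\log c$.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds follow from Proposition~\ref{Prop:Upper} and (\ref{Eqn:PNT}). The lower bound in (i) is Proposition~\ref{Prop:Clique}. If $c\to\infty$ then $|V(F)|\to\infty$, and $M\ge P_c$ in Proposition~\ref{Prop:Sieve}. The two parts of that proposition give the lower bounds in (ii) and (iii).
\end{proof}

Let $\omega(n)$, $\kappa(n)$ and $\Delta(n)$ be the largest clique size, component order and vertex degree in $\cR(X)$, as $X$ ranges over the simple graphs on at most $n$ vertices.

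\begin{corollary}\label{Cor:Extremal}
Let $L=\log n/\log\log n$.
\begin{enumerate}[i.]
\item If $q$ is a sufficiently large power of two, then
\[
\omega(n)=q\quad\text{whenever}\quad111\,q^3P_q^2\le n\le(2q)^{-2}P_{2q-2}^2 .
\]
These intervals cover all $n$ outside a set of logarithmic density zero. Moreover, $\liminf\omega(n)/L=1/4$ and $\limsup\omega(n)/L=1/2$.
\item $\kappa(n)=2^{(1/2+o(1))L}$.
\item $(1/2-o(1))L\le\Delta(n)\le(1+o(1))L$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the interval of (i) we have $\nu(K_q)\le n<\nu(K_{q+1})$. Across it, $\log n$ runs from $(2+o(1))q\log q$ to $(4+o(1))q\log q$. Across the gap before the next interval, $\log n$ increases by $O(\log q)$ and $q\le\omega(n)\le2q$. This gives (i). For (ii), apply Proposition~\ref{Prop:Upper} to a path and Proposition~\ref{Prop:Sieve}(ii) to a largest component. For (iii), apply Theorem~\ref{Thm:Main}(ii) to a star.
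\end{proof}

We have not been able to close the factor of two in Theorem~\ref{Thm:Main}(ii) for all $F$, and in particular for stars. By Lemmas~\ref{Lem:Primes} and~\ref{Lem:Small}, a congruence $y(y-\beta)\equiv0\pmod M$ has at least $s/2$ solutions in an interval of length $\sqrt{8n}$. So the upper bound would be sharp for every $F$ if, for square-free $M$, the number of solutions in an interval of length $M^{1-\varepsilon}$ were bounded in terms of $\varepsilon$. Bounds of this kind are conjectured by Cilleruelo and Granville \cite{CG}.

We now return to the setting of \cite{FFR}, where all the vertices are mutual partners. The construction below is theirs, with a prime for each pair of vertices in place of a prime for each vertex other than the first. The last claim also follows from Lemma~\ref{Lem:Triangle} and \cite[Lemma~10.1]{GS}.

\begin{theorem}
Let $n\ge2$. There is a weighted graph $X$ with $\cR(X)=K_n$ if and only if there is a Hadamard matrix of order $n$. Such a graph can be simple only if $n=2$.
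\end{theorem}
\begin{proof}
Let $H$ be a Hadamard matrix of order $n$. Choose distinct odd primes $p_{ab}$, one for each pair of rows, and integers $\lambda_1,\ldots,\lambda_n$ with
\[
\lambda_r\equiv\tfrac12(1-H_{a,r}H_{b,r})\pmod{p_{ab}},\qquad\text{for all pairs $\{a,b\}$.}
\]
Let $A=\frac1nH\diag(\lambda_r)H^T$. If $\zeta=e^{-2\pi\ii/p_{ab}}$, then $\zeta^{\lambda_r}H_{a,r}=\frac{1+\zeta}2H_{a,r}+\frac{1-\zeta}2H_{b,r}$. Hence
\[
U(2\pi/p_{ab})e_a=\frac{1+\zeta}2e_a+\frac{1-\zeta}2e_b .
\]

Conversely, suppose that $\cR(X)=K_n$ with $n\ge3$, and take $K=V(X)$ in Section~\ref{Section:Signs}. The orthonormal vectors $u_\theta$ span $\R^n$, so $|\Phi|=n$. By Lemma~\ref{Lem:Triangle}, the entries of each $u_\theta$ have the same absolute value. So the vectors $\sqrt n\,u_\theta$ are the columns of a Hadamard matrix.

If $X$ were also simple, with a vertex of degree $k$, then each of its $n$ distinct eigenvalues would be a sum of $k$ signs. So $k=n-1$ and $X$ would be complete. But the complete graph has only two distinct eigenvalues.
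\end{proof}

\section{Prescribed fractional revival}

With real weights, any non-diagonal symmetric unitary matrix can be prescribed as the block of $K$-fractional revival, and it is noted in \cite[Section~12]{FFR} that difficulty arises when the weights are restricted. Proposition~\ref{Prop:Unweight} shows that, up to approximation, the only obstruction for connected simple graphs comes from the Perron--Frobenius theorem.

\begin{theorem}
Let $H$ be a symmetric unitary matrix of order $q\ge2$. Then $H$ is a limit of blocks of $K$-fractional revival in connected simple graphs if and only if $H$ has an eigenvector with non-negative entries.
\end{theorem}
\begin{proof}
In a connected simple graph with $K$-fractional revival, the restriction of the Perron vector to $K$ is a positive eigenvector of the block. By compactness of the unit sphere, a limit of such blocks has a non-negative eigenvector.

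Conversely, let $u$ be a non-negative eigenvector of $H$. As $H$ has an orthonormal basis of real eigenvectors, we can write $H=e^{-2\pi\ii Y}$, where $Y$ is real and symmetric and has the same eigenspaces as $H$. Let $Yu=yu$. Choose a positive rational vector $v$ near $u$, a rational number $y'$ near $y$, and a rational symmetric matrix $Y'$ near $Y$. Let $Q$ be the orthogonal projection onto $\spn\{v\}$. Then
\[
Y''=y'Q+(I-Q)Y'(I-Q)
\]
is rational and symmetric, has $v$ as an eigenvector, and can be made arbitrarily close to $Y$. Write $Y''=W/M$, with $W$ an integer matrix and $M$ a positive integer. By Proposition~\ref{Prop:Unweight}, a connected simple graph has $K$-fractional revival at time $2\pi/M$ with block $e^{-2\pi\ii Y''}$.
\end{proof}

For $q=2$ the condition always holds. So the blocks of fractional revival between two vertices of connected simple graphs are dense in the set of $2\times2$ symmetric unitary matrices.

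\end{document}
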